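\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Iit}{I_1^{\mathrm{it}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Root multiplicities of partially commutative Lie superalgebras]{A short proof of the root multiplicity formula for partially commutative Lie superalgebras}
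\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaithra, Kus and Venkatesh expressed the root multiplicities of a partially commutative Lie superalgebra through the marked chromatic polynomials of its graph. We give a short proof of their formula for all countable marked graphs. Multiplication by a single generator gives a recursion from which every coefficient of the denominator can be read off. The argument rests only on the Poincar\'e--Birkhoff--Witt theorem, and uses no heaps, normal forms or sign-reversing involutions. As an application, the same recursion gives a short proof of their description of the set of roots.
\end{abstract}

\maketitle

\section{Introduction}

Borcherds--Kac--Moody (BKM) superalgebras are given by simple presentations, but the dimensions of their root spaces are hard to compute (see \cite{Ray06,Wa01}). For many roots the answer is governed by graph colorings. This was found for Kac--Moody algebras in \cite{VV15}, and was extended to Borcherds algebras in \cite{AKV18} and to free roots of BKM superalgebras in \cite{RA24}. Chaithra, Kus and Venkatesh \cite{CKV25} went further by letting odd isotropic simple roots occur with arbitrary coefficients. The purpose of this paper is to give a simpler proof of their main theorem.

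Let $\G$ be a simple graph on a countable set $I$, marked by subsets $\Iit\subseteq I_1\subseteq I$ of isotropic and of odd vertices. The partially commutative Lie superalgebra $\PP(\G)$ has one generator $e_i$ for each vertex. Its relations say that generators at distinct non-adjacent vertices supercommute, and that $[e_i,e_i]=0$ for isotropic $i$. It is the positive part of a BKM superalgebra whose simple roots are all imaginary. The main theorem \cite[Theorem 3]{CKV25} states that (see Theorem~\ref{main})
$$\mult(\m)=\epsilon(\m)\sum_{\ell\mid\m}\frac{\mu(\ell)}{\ell}\,\epsilon(\m/\ell)\,(-1)^{|\m|/\ell-1}\,\Pi_{\m/\ell}(q)[q].$$
Here $\epsilon$ is the parity sign, $\mu$ is the M\"obius function, and $\Pi_\m(q)[q]$ is the linear coefficient of the marked chromatic polynomial.

The difficulty lies in the denominator identity, which equates a product $D$ over the roots with the marked independence series $\mathcal I(\G,-\mathbf x)$. The proof in \cite{CKV25} constructs a monoid of super heaps, identifies it with a basis of the enveloping algebra, and enumerates it by a sign-reversing involution in the manner of Cartier--Foata \cite{CF69} and Viennot \cite{Vi89}. The later treatment of the corresponding series for graph products of groups \cite{PV26} also uses a normal form and an involution. Identities of this kind can alternatively be obtained from Gr\"obner bases \cite{BG11}, from Fr\"oberg's theorem on quadratic monomial algebras \cite{Fr75}, or from the denominator identity of BKM superalgebras \cite{Wa01}.

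We use none of these tools, and we never enumerate words. For a vertex $v$, let $v^\perp$ be the set of those $j$ for which $[e_j,e_v]=0$ is a defining relation. Thus $v\in v^\perp$ exactly when $v$ is isotropic. Let $D_S$ be obtained from $D$ by setting the variables outside $S$ equal to zero. Right multiplication by $e_v$ gives (see Lemma~\ref{key})
$$D=D_{I\setminus\{v\}}-x_vD_{v^\perp}.$$
This holds in the same form for even, odd and isotropic vertices, and it determines the coefficients of $D$ at once.

The idea of removing one vertex has a history. It underlies the Lazard elimination of Duchamp and Krob \cite{DK92} for partially commutative Lie algebras. When there are no odd vertices, Lemma~\ref{key} is a case of the exact sequence of an HNN extension of Lie algebras \cite{KM21}, which Blumer \cite{Bl24} used to prove that these algebras are Koszul. Our contribution is the observation that the sequence persists at an isotropic vertex, where it no longer comes from an HNN extension, and that a direct check of a few lines covers all vertices. The final passage from the denominator identity to multiplicities is Witt's classical argument, as in \cite{Ka98} and \cite{CKV25}.

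As an application we reprove the description of the roots of $\PP(\G)$ in \cite[Proposition 5.1]{CKV25}. The original proof is a long case analysis which relies on results from \cite{RA24} and \cite{Ray06}. Ours is a reduction to free Lie superalgebras.

\medskip
The paper is organized as follows. Section~\ref{secdenom} proves the recursion and the denominator identity. Section~\ref{secmult} completes the proof of the main theorem. Section~\ref{secroots} contains the application, and is not needed for the main theorem.

\section{Lie superalgebras: Vertex recursion and denominator identity}\label{secdenom}

\subsection{}
We work over $\mathbb C$. Let $\mathbb Z_+^I$ be the set of finitely supported tuples $\m=(m_i)_{i\in I}$ of non-negative integers, with unit vectors $\alpha_i$. Put
$$|\m|=\sum_{i\in I}m_i,\qquad \supp\m=\{i:m_i>0\},\qquad \epsilon(\m)=(-1)^{\sum_{i\in I_1}m_i},\qquad x^\m=\prod_{i\in I}x_i^{m_i}.$$
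We compute in the ring of all formal sums $f=\sum_\m f[x^\m]\,x^\m$. Each monomial has finitely many divisors, so the products, logarithms and exponentials below make sense also when $I$ is infinite. A $\mathbb Z_+^I$-graded space $V$ with finite-dimensional weight spaces has character $\ch V=\sum_\m(\dim V_\m)\,x^\m$.

\subsection{}
The following definitions are those of \cite{CKV25}, written in terms of one symmetric relation.

\begin{defn}
Write $i\perp j$ if either $i,j$ are distinct and non-adjacent, or $i=j\in\Iit$. Put $v^\perp=\{j\in I:j\perp v\}$.
\begin{enumerate}
\item $\PP=\PP(\G)$ is the Lie superalgebra with generators $e_i$, $i\in I$, where $e_i$ is odd if $i\in I_1$ and even otherwise, and with relations $[e_i,e_j]=0$ for $i\perp j$.
\item A finite multiset $\{i_1,\dots,i_n\}$ of vertices is \emph{independent} if $i_r\perp i_s$ for all $r\ne s$. The \emph{marked independence series} $\mathcal I(\G,\mathbf x)$ is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ over all independent multisets, including the empty one.
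\end{enumerate}
\end{defn}

Giving $e_i$ the weight $\alpha_i$ grades $\PP$ and its enveloping algebra $\UU=\UU(\PP)$ by $\mathbb Z_+^I$. We put $\mult(\m)=\dim\PP_\m$, and call $\m$ a \emph{root} if $\mult(\m)>0$.

\subsection{}
We recall the Poincar\'e--Birkhoff--Witt (PBW) theorem \cite[Theorem 6.1.1]{Mu12}. Given a totally ordered homogeneous basis of a Lie superalgebra, the weakly increasing monomials with no repeated odd factor form a basis of its enveloping algebra. Hence
\begin{equation}\label{pbw}
\ch\UU=D^{-1},\qquad\text{where}\quad D=\prod_{\beta\neq0}\bigl(1-\epsilon(\beta)x^\beta\bigr)^{\epsilon(\beta)\mult(\beta)}.
\end{equation}
For $S\subseteq I$, let $\PP_S$ be the subalgebra generated by the $e_j$ with $j\in S$. It is the sum of the $\PP_\beta$ with $\supp\beta\subseteq S$. Thus $\ch\UU(\PP_S)=D_S^{-1}$, where $D_S$ is obtained from $D$ by setting $x_j=0$ for $j\notin S$. Consider the left $\UU$-module
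$$M_S=\UU\Big/\sum_{j\in S}\UU e_j=\UU\otimes_{\UU(\PP_S)}\mathbb C,$$
and write $\bar u$ for the class of $u\in\UU$. Order a basis of weight vectors of $\PP$ so that those in $\PP_S$ come last. By PBW, the ordered monomials in the remaining vectors form a basis of $\UU$ as a right $\UU(\PP_S)$-module, so their classes form a basis of $M_S$. Therefore
\begin{equation}\label{induced}
\ch M_S=D_S/D.
\end{equation}

\subsection{}
The next lemma is the main step.

\begin{lem}\label{key}
For every $v\in I$, the map $\varphi(\bar u)=\overline{ue_v}$ gives an exact sequence
$$0\longrightarrow M_{v^\perp}\xrightarrow{\ \varphi\ }M_{I\setminus\{v\}}\longrightarrow\mathbb C\longrightarrow0,$$
where the last map is the projection to weight zero. Consequently,
\begin{equation}\label{recursion}
D=D_{I\setminus\{v\}}-x_vD_{v^\perp}.
\end{equation}
\end{lem}

\begin{proof}
Let $j\perp v$. Then $e_je_v=\pm e_ve_j$ if $j\ne v$, and $e_je_v=0$ if $j=v$. In both cases $e_je_v$ has class zero in $M_{I\setminus\{v\}}$, so $\varphi$ is well defined. A non-empty product of generators has class zero in $M_{I\setminus\{v\}}$ unless it ends in $e_v$. This gives exactness in the middle.

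For injectivity, adjoin to $M_{v^\perp}$ a new vector $z$ of the same parity as $e_v$, and set
$$e_vz=\bar1,\qquad e_jz=0\quad(j\neq v).$$
If $i\perp j$, then $e_ie_jz=0$. This is clear for $j\ne v$, and for $j=v$ it says that $e_i\bar1=0$, which holds because $i\in v^\perp$. By symmetry $[e_i,e_j]z=0$, so $M_{v^\perp}\oplus\mathbb Cz$ is a $\UU$-module. The map $\bar u\mapsto uz$ is well defined on $M_{I\setminus\{v\}}$ and sends $\overline{ue_v}$ to $u\bar1=\bar u$. It is therefore a left inverse of $\varphi$.

Taking characters gives $\ch M_{I\setminus\{v\}}=1+x_v\ch M_{v^\perp}$. By \eqref{induced}, multiplying by $D$ yields \eqref{recursion}.
\end{proof}

\begin{rem}
The left inverse above is a Fox derivative \cite{Fo53} with respect to $e_v$: it deletes a final letter $e_v$ and kills the words ending in any other letter.
\end{rem}

\subsection{}
The denominator identity \cite[Proposition 2.8]{CKV25} now follows by comparing coefficients.

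\begin{prop}\label{denominator}
We have $D=\mathcal I(\G,-\mathbf x)$.
\end{prop}

\begin{proof}
Let $i_1,\dots,i_n$ be vertices, not necessarily distinct. Equation \eqref{recursion} with $v=i_1$ gives
$$D[x_{i_1}x_{i_2}\cdots x_{i_n}]=
\begin{cases}
-D[x_{i_2}\cdots x_{i_n}],&\text{if }i_2,\dots,i_n\in i_1^\perp,\\
0,&\text{otherwise.}
\end{cases}$$
The constant term of $D$ is $1$. By induction on $n$, this coefficient is $(-1)^n$ if $\{i_1,\dots,i_n\}$ is independent, and zero otherwise.
\end{proof}

\section{Marked chromatic polynomials and root multiplicities}\label{secmult}

\subsection{}
We recall the colorings introduced in \cite[Section 3.1]{CKV25}.

\begin{defn}
Let $\m\in\mathbb Z_+^I$ and let $q$ be a positive integer. A \emph{marked multi-coloring} of weight $\m$ gives each vertex $i$ a multiset of $m_i$ colors from $\{1,\dots,q\}$, such that adjacent vertices share no color and only isotropic vertices may repeat a color. The number of these colorings is denoted by $\Pi_\m(q)$. In \cite{CKV25} it is written ${}_\m\Pi^{\mathrm{mark}}_\G(q)$.
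\end{defn}

The class of a color is the multiset which contains each vertex as often as that vertex receives the color. The two conditions say precisely that every color class is independent. So a coloring is a list of $q$ independent multisets of total weight $\m$, and
$$\Pi_\m(q)=\mathcal I(\G,\mathbf x)^q[x^\m]=\sum_{k=0}^{|\m|}\frac{q^k}{k!}\,\bigl(\log\mathcal I(\G,\mathbf x)\bigr)^k[x^\m].$$
Thus $\Pi_\m(q)$ is a polynomial in $q$, the \emph{marked chromatic polynomial}, and its linear coefficient is $\Pi_\m(q)[q]=(\log\mathcal I(\G,\mathbf x))[x^\m]$. By Proposition~\ref{denominator},
\begin{equation}\label{defc}
c(\m):=(-1)^{|\m|-1}\,\Pi_\m(q)[q]=(-\log D)[x^\m].
\end{equation}

\subsection{}
We can now prove the main theorem. We write $\ell\mid\m$ if the positive integer $\ell$ divides every $m_i$.

\begin{thm}[{\cite[Theorem 3]{CKV25}}]\label{main}
For every countable marked graph $\G$ and every $\m\in\mathbb Z_+^I$,
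$$\mult(\m)=\epsilon(\m)\sum_{\ell\mid\m}\frac{\mu(\ell)}{\ell}\,\epsilon(\m/\ell)\,(-1)^{|\m|/\ell-1}\,\Pi_{\m/\ell}(q)[q].$$
If the $m_i$ have greatest common divisor $1$, then $\mult(\m)=\bigl|\Pi_\m(q)[q]\bigr|$.
\end{thm}

\begin{proof}
For $\m=0$ every term vanishes, so let $\m\ne0$. The product in \eqref{pbw} gives
$$-\log D=\sum_{\beta\ne0}\sum_{k\ge1}\frac1k\,\epsilon(\beta)\mult(\beta)\,\epsilon(k\beta)\,x^{k\beta}.$$
Comparing coefficients with \eqref{defc}, we get
$$\epsilon(\m)c(\m)=\sum_{k\mid\m}\frac1k\,\epsilon(\m/k)\mult(\m/k).$$
M\"obius inversion turns this into
$$\epsilon(\m)\mult(\m)=\sum_{\ell\mid\m}\frac{\mu(\ell)}{\ell}\,\epsilon(\m/\ell)\,c(\m/\ell),$$
which is the stated formula. If the $m_i$ have greatest common divisor $1$, only $\ell=1$ occurs, and $c(\m)=\mult(\m)\ge0$.
\end{proof}

\begin{example}
Let $\G$ be an edge with $\Iit=\{1\}$. Coloring vertex $2$ first, we find $\Pi_{(1,1)}(q)=q(q-1)$ and $\Pi_{(2,2)}(q)=\binom q2\binom{q-1}2$. Hence $c(1,1)=1$, $c(2,2)=\frac12$ and $\mult(2,2)=\frac12\bigl(1-\epsilon(1,1)\bigr)$. So $(2,2)$ is a root exactly when vertex $2$ is even.
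\end{example}

\section{Application: the set of roots of $\PP(\G)$}\label{secroots}

\subsection{}
Let $N(v)$ be the set of neighbors of $v$, and put $d_v(\m)=\sum_{j\in N(v)}m_j$. For a finite set $S\subseteq I$, put $\alpha_S=\sum_{i\in S}\alpha_i$.

\begin{defn}
A non-zero $\m\in\mathbb Z_+^I$ is \emph{admissible} if its support is connected and $m_i\le d_i(\m)$ for all $i\in\Iit$. A \emph{special star} with center $v$ is a finite set $\{v\}\cup L$, where $L$ is a possibly empty set of pairwise non-adjacent isotropic neighbors of $v$.
\end{defn}

The $\alpha_i$ are roots of multiplicity one, called the simple roots. The following is a restatement of \cite[Proposition 5.1]{CKV25}.

\begin{prop}\label{roots}
Let $\m\in\mathbb Z_+^I$ with $|\m|\ge2$. Then $\m$ is a root if and only if it is admissible and is not one of the following, where $S$ is a special star:
\begin{itemize}
\item $k\alpha_S$ with $k\ge3$;
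\item $2\alpha_S$ with $\epsilon(\alpha_S)=1$.
\end{itemize}
\end{prop}

The proof is given in Section~\ref{rootproof}, after two lemmas.

\subsection{}
We first deduce from \eqref{recursion} a version of Lazard elimination for characters (compare \cite{DK92}). Fix $v\in I$ and put $Z=v^\perp\setminus\{v\}$. Let $\mathfrak k_v$ be the subalgebra formed by the $\PP_\beta$ with $\beta_v=0$ and $d_v(\beta)>0$, so that $\PP_{I\setminus\{v\}}=\PP_Z\oplus\mathfrak k_v$. By PBW and \eqref{defc},
\begin{equation}\label{defg}
g_v:=\ch\UU(\mathfrak k_v)=\frac{D_Z}{D_{I\setminus\{v\}}}=\exp\Bigl(\sum_{\beta_v=0,\ d_v(\beta)>0}c(\beta)\,x^\beta\Bigr).
\end{equation}
Put $w_v=x_v(g_v-1)$ if $v$ is isotropic, and $w_v=x_vg_v$ otherwise. Let $Y_v$ be a set with $w_v[x^\gamma]$ elements of each weight $\gamma$, those with $\epsilon(\gamma)=-1$ being odd and the others even. All these weights have $\gamma_v=1$. Let $\mathcal F(Y_v)$ be the free Lie superalgebra on $Y_v$. Its enveloping algebra is the free associative algebra on $Y_v$, whose character is $(1-w_v)^{-1}$.

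\begin{lem}\label{elimination}
Let $\m\in\mathbb Z_+^I$ with $m_v>0$.
\begin{enumerate}
\item If $|\m|\ge2$, then $\mult(\m)=\dim\mathcal F(Y_v)_\m$.
\item We have $m_v\,c(\m)=w_v^{m_v}[x^\m]$, unless $v$ is isotropic and $\m=m_v\alpha_v$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is not isotropic, then $D_{v^\perp}=D_Z$. If $v$ is isotropic, then $D_{v^\perp}=D_Z/(1+x_v)$ by Proposition~\ref{denominator}. So \eqref{recursion} becomes
$$\frac{D}{D_{I\setminus\{v\}}}=
\begin{cases}
1-w_v,&\text{if }v\notin\Iit,\\
(1-w_v)(1+x_v)^{-1},&\text{if }v\in\Iit.
\end{cases}$$
Taking logarithms gives (2). The left side is the product of the factors in \eqref{pbw} with $\beta_v>0$, and for isotropic $v$ the factor with $\beta=\alpha_v$ is $(1+x_v)^{-1}$. By PBW, $1-w_v$ is the product of the same form for $\mathcal F(Y_v)$. Such a product determines its exponents, by the M\"obius inversion used for Theorem~\ref{main}. This gives (1).
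\end{proof}

\subsection{}
Admissibility is used through the following positivity statement.

\begin{lem}\label{positive}
If $\m$ is admissible, then $c(\m)>0$. Hence, for every $v\in\supp\m$, the tuple $\m$ is a sum of $m_v$ weights of elements of $Y_v$.
\end{lem}

\begin{proof}
The second claim follows from the first by Lemma~\ref{elimination}(2). Since $c(\m)$ depends only on the marked graph induced on $\supp\m$, we may assume $I=\supp\m$. We use induction on $|I|+|\Iit|$. Choose a vertex $v$, isotropic if possible, and put $k=m_v$ and $\m'=\m-k\alpha_v$.

Suppose first that $\Iit=\emptyset$. Then all $c(\beta)$ are non-negative by Lemma~\ref{elimination}(2). Now $\m'$ is the sum of the restrictions $\beta$ of $\m$ to the connected components of $\G-v$. Each of them has $d_v(\beta)>0$ because $\G$ is connected, and has $c(\beta)>0$ by induction. So \eqref{defg} gives $g_v[x^{\m'}]>0$, and hence $k\,c(\m)=g_v^k[x^{\m'}]>0$.

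Now let $v$ be isotropic. Removing $v$ from $\Iit$ keeps $\m$ admissible, and leaves $g_v$ unchanged by \eqref{defg} and Proposition~\ref{denominator}. Induction and Lemma~\ref{elimination}(2) therefore give $g_v^k[x^{\m'}]>0$. In other words, $\m'$ is a sum of at most $k$ non-zero weights of $\UU(\mathfrak k_v)$. Since $k\,c(\m)=(g_v-1)^k[x^{\m'}]$, we must write it as a sum of exactly $k$ of them. As long as there are fewer than $k$ summands, one of them, say $\gamma$, has $d_v(\gamma)\ge2$, because $d_v(\m')\ge k$. It suffices to split such a $\gamma$ into two non-zero weights of $\UU(\mathfrak k_v)$.

Let $\mathfrak k'\subseteq\mathfrak k_v$ be the subalgebra generated by the weight vectors with $d_v=1$. It is stable under brackets with $\PP_Z$. So $\PP_Z\oplus\mathfrak k'$ is a subalgebra containing all $e_j$ with $j\ne v$, which forces $\mathfrak k'=\mathfrak k_v$. Hence $\gamma$ is the weight of a non-zero product $a_1\cdots a_n$ of $n=d_v(\gamma)$ such vectors. The weights of $a_1$ and of $a_2\cdots a_n$ give the splitting.
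\end{proof}

\subsection{}\label{rootproof}
We need a standard fact on free generators $y_1,\dots,y_k$, in which repetitions are allowed:
\begin{equation}\label{free}
[y_1,[y_2,\dots,[y_{k-1},y_k]\cdots]]\ne0\qquad\text{if }y_{k-1}\ne y_k.
\end{equation}
Indeed, let $y$ be a generator, and let $p\ne0$ be a combination of words, none of which is a power of $y$. Choose a word $u$ in $p$ with the longest initial run of $y$'s. Then $yu$ occurs in $yp$ but not in $py$, so $yp\ne\pm py$. Now \eqref{free} follows by induction on $k$.

\begin{proof}[Proof of Proposition~\ref{roots}]
Let $\m$ be a root with $|\m|\ge2$. It is the weight of a non-zero bracket $[e_{i_1},[e_{i_2},\dots,e_{i_n}]\cdots]$. Each $i_r$ with $r<n$ is equal or adjacent to a later index, since otherwise the bracket would vanish. So $\supp\m$ is connected. If $v\in\supp\m$ is isotropic, then by Lemma~\ref{elimination}(1), $\m$ is a sum of $m_v$ weights of elements of $Y_v$. Each of these has $d_v\ge1$, so $m_v\le d_v(\m)$. Thus $\m$ is admissible.

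Conversely, let $\m$ be admissible with $|\m|\geq2$. By Theorem~\ref{main} we may assume $I=\supp\m$. By Lemma~\ref{elimination}(1) and \eqref{free}, $\m$ is a root if, for some $v$, it is the weight of an element of $Y_v$, or a sum of such weights which are not all equal.

\textit{Case 1: $m_j<m_v$ for some $j,v\in I$.} By Lemma~\ref{positive}, $\m$ is a sum of $m_v$ weights of elements of $Y_v$. They are not all equal because $0<m_j<m_v$. So $\m$ is a root.

\textit{Case 2: $\m=k\alpha_I$, and $I=\{v\}\cup L$ is a special star with center $v$.} Here $Z=\emptyset$, and $g_v=\prod_{j\in L}(1+x_j)$ by Proposition~\ref{denominator}. So the elements of $Y_v$ have distinct weights with entries at most $1$. One of them, $y$, has weight $\alpha_I$, since admissibility gives $L\neq\emptyset$ when $v$ is isotropic. The only word in $Y_v$ of weight $\m$ is $y^k$. The subalgebra generated by $y$ is spanned by $y$ and $[y,y]$, and $[y,y]\ne0$ exactly when $y$ is odd. So $\m$ is a root if and only if $k=1$, or $k=2$ and $\epsilon(\alpha_I)=-1$.

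\textit{Case 3: $\m=k\alpha_I$, and $I$ is not a special star.} If $k=1$, then $\m$ is the weight of an element of $Y_v$ by Lemma~\ref{positive}, and so is a root. Let $k\ge2$. Call a vertex \emph{pendant} if it is isotropic and has exactly one neighbor. Choose $B\subseteq I$ as follows.
\begin{itemize}
\item If there is a pendant vertex, let $B$ consist of its neighbor and all pendant vertices adjacent to that neighbor. This is a special star.
\item If there is none and $|I|\ge3$, let $B$ consist of the two ends of an edge.
\item If there is none and $|I|=2$, let $B$ consist of one vertex. This vertex is not isotropic.
\end{itemize}
In each case $B\ne I$, the tuple $\alpha_B$ is admissible, and no pendant vertex outside $B$ has its neighbor in $B$.

The tuple $\n=\m-\alpha_B$ has support $I$ and entries $k-1$ or $k$. It is admissible, as we check for an isotropic vertex $i$. If $i\in B$, then $n_i=k-1\le d_i(\n)$. If $i$ has at least two neighbors, then $d_i(\n)\ge2(k-1)\ge k\ge n_i$. Otherwise $i$ is pendant and lies outside $B$, so $d_i(\n)=k=n_i$.

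Pick $v\in B$. By Lemma~\ref{positive}, $\alpha_B$ is the weight of an element of $Y_v$, and $\n$ is a sum of $k-1$ such weights. These $k$ weights add up to $\m$, and they are not all equal because $\m\ne k\alpha_B$. So $\m$ is a root.
\end{proof}

\end{document}
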